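\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\calo}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathfrak U}
\newcommand{\dd}{\mathbf d}
\newcommand{\Per}{\operatorname{\mathsf{Per}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}

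\title{Algebraic Fedosov quantization without formal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bezrukavnikov and Kaledin classified the quantizations of an
admissible smooth symplectic scheme by a period map with values in de
Rham cohomology. We give a short proof of their theorem in its full
generality. The period is the class of an explicit \v{C}ech--de Rham
cocycle, and the classification follows from two inductions of three
steps each. We use no jet bundles, Harish-Chandra torsors, Hochschild
cohomology or non-abelian cohomology.
\end{abstract}

\tableofcontents

\section*{Introduction}

Every tangent space of a symplectic manifold has an evident
quantization, its Weyl algebra. To quantize the manifold is to deform
its sheaf of functions to a sheaf of non-commutative algebras which
looks like a Weyl algebra near every point. One would like to know when
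this can be done, and to list the results.

For $C^\infty$ manifolds, the answer goes back to M.~De Wilde and
P.~Lecomte \cite{DWL} and to B.~Fedosov \cite{F}; see also
\cite{OMY,D}. Quantizations exist, and they are classified by power
series with coefficients in the second cohomology group. R.~Nest and
B.~Tsygan \cite{NT} treated complex manifolds whose de Rham cohomology
surjects onto the cohomology of the structure sheaf in degrees $1$ and
$2$. Their theorem was reproved in \cite{BGNT}, and recently extended to
transversely holomorphic manifolds in \cite{LYY}.

The algebraic theorem is due to R.~Bezrukavnikov and D.~Kaledin
\cite{BK}. In this setting there are no Darboux charts and no Dolbeault
complex, and two quantizations need not be locally isomorphic. They get
around this by formal geometry. The jets of a quantization define a
torsor over an infinite-dimensional Harish-Chandra pair, and an
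obstruction theory is developed for such torsors. Another approach to
algebraic quantization, which covers Poisson varieties too, rests on the
Formality Theorem \cite{K,Y}.

\bigskip

The purpose of this paper is to prove the theorem of \cite{BK} with much
less. There are two points. The first is that on an affine open set, any
quantization can be mapped into the Weyl bundle directly, one order at a
time. After a single application of the Jacobi identity, the lifting
problem at each order becomes a problem about \emph{commutative}
algebras, and it is solved by the definition of smoothness. This
replaces jets and the formal Darboux Theorem. The second is that gluing
needs no obstruction theory if the corrections are made in the right
order: on triple intersections first, then on the open sets, and last on
double intersections. The only global obstruction is then an ordinary
\v{C}ech $2$-cocycle of functions, and the hypothesis of the theorem
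says that it can be absorbed into the period.

\bigskip

Much is borrowed. The Weyl bundle, its connections and their flat
sections are Fedosov's. Our Taylor maps are a variant of the quantum
exponential maps of P.~Xu \cite{X}, who, following \cite{EW}, related
such maps to Fedosov connections in the $C^\infty$ case. The view of the
period as a central obstruction, and the role of the cohomological
hypothesis, come from \cite{D,NT,BK}. What we believe to be new is the
proof of Proposition~\ref{exist} and the arrangement of the argument in
Section~\ref{per}.

\section{Statements and definitions.}

\subsection{Notation.}
Let $S$ be a scheme of finite type over a field of characteristic $0$,
and let $\pi:X\to S$ be smooth and of finite type. Neither scheme is
assumed to be reduced or separated. Forms, derivations and connections
are always relative to $S$. We write $\calo=\calo_X$,
$\Omega^p=\Omega^p_{X/S}$ and $\Lambda=\pi^{-1}\calo_S[[h]]$. We denote
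by $H^\bullet_{DR}(X)$ the hypercohomology of $\Omega^\bullet$, and by
$H^\bullet_F(X)$ that of its subcomplex $\Omega^{\geq1}$.

Fix a closed non-degenerate form $\omega\in H^0(X,\Omega^2)$. By linear
algebra, $\Omega^1$ has Zariski-locally a \emph{symplectic frame}, that
is, a basis $e_a,e'_a$ with $\omega=\sum e_a\wedge e'_a$. Let $\Theta$ be
the skew pairing on $\Omega^1$ dual to $\omega$, normalized by
$\Theta(e_a,e'_a)=1$. The Poisson bracket is $\{f,g\}=\Theta(df,dg)$. An
open subset of $X$ is called \emph{small} if it is affine and carries a
symplectic frame.

\subsection{Assumptions.}
Following \cite{BK}, we call $X$ \emph{admissible} if the map
$H^i_{DR}(X)\to H^i(X,\calo)$ is onto for $i=1$ and $i=2$. By the long
exact sequence, the condition for $i=1$ means that
$H^2_F(X)\to H^2_{DR}(X)$ is injective. A \emph{splitting} is a linear
left inverse $P:H^2_{DR}(X)\to H^2_F(X)$ of this injection. Since these
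groups are vector spaces, splittings exist.

\subsection{Definitions.}
Let $\A$ be a sheaf of flat associative $\Lambda$-algebras on $X$,
complete in the $h$-adic topology, with an algebra isomorphism
$\A/h\A\cong\calo$, written $a\mapsto\bar a$. Multiplication by $h$ is
injective on $\A$, so we have a Lie bracket $\{a,b\}=h^{-1}(ab-ba)$ on
$\A$.

\begin{defn}
The sheaf $\A$ is a \emph{quantization} of $(X,\omega)$ if
$\overline{\{a,b\}}=\{\bar a,\bar b\}$ for all local sections $a,b$. An
isomorphism of quantizations is a $\Lambda$-algebra isomorphism inducing
the identity on $\calo$. The set of isomorphism classes is denoted by
$Q(X,\omega)$.
\end{defn}

\subsection{Statements.}
The result to be proved is \cite[Theorem 1.8]{BK}.

\begin{theorem}[Bezrukavnikov--Kaledin]\label{main}
Suppose that $X$ is admissible. There is a natural injective map
$$
\Per:Q(X,\omega)\longrightarrow H^2_{DR}(X)[[h]],
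$$
all of whose values have constant term $[\omega]$. For every splitting
$P$, the composition
$$
P\circ\Per:Q(X,\omega)\longrightarrow P([\omega])+hH^2_F(X)[[h]]
$$
is a bijection.
\end{theorem}

Naturality includes compatibility with symplectic isomorphisms, \'etale
maps and base change; see Proposition~\ref{nat}.

Section~\ref{prel} sets up the formulas we need, and Section~\ref{tay}
contains the local theory. The period map is defined, and the theorem
proved, in Section~\ref{per}. One lemma, which needs an argument only
when $X$ is not separated, is postponed to Section~\ref{cech}. In
Section~\ref{gen} we weaken the hypotheses, and in Section~\ref{dis} we
compare the proof with earlier ones.

\section{Preliminaries on the Weyl bundle.}\label{prel}

The first three subsections recall the formalism of \cite{F}.

\subsection{Weights.}
Let $\W_1$ be a copy of $\Omega^1$, and let $y(f)\in\W_1$ be the copy of
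$df$. Consider the $\calo[h]$-algebra generated by $\W_1$ with the
relations $vv'-v'v=h\Theta(v,v')$. It is graded by \emph{weight}, where
$\W_1$ has weight $1$ and $h$ has weight $2$. Its completion
$\W=\prod_{m\geq0}\W_m$ is the \emph{Weyl bundle}. Symmetrization
identifies $\W_m$ with $\bigoplus_{2l+r=m}h^l\Sym^r\W_1$. Let
$\sigma:\W\to\calo[[h]]$ be the projection onto the terms with $r=0$.

We again put $\{v,w\}=h^{-1}[v,w]$ on $\W$. This bracket has weight $-2$
and $\W_0=\calo$ is central, so
\begin{equation}\label{drop}
\{\W,\W_{\geq m}\}\subset\W_{\geq m-1}.
\end{equation}
The sheaf $\g=h^{-1}\W$ is a Lie algebra under the commutator, graded by
$\g_m=h^{-1}\W_{m+2}$, and it acts on $\W$ by derivations.

We give differential forms weight $0$. The sections of
$h^{-1}\Omega^p[[h]]\subset\Omega^p\otimes\g$ are called \emph{scalar}.
They are central, and they have components of even weight only. We write
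$x^{(m)}$ for the component of $x$ of weight $m$, and
$$
x\equiv_m x' \quad\text{if $x-x'$ has weight $\geq m$.}
$$
All the limits below exist because the weights of the successive
corrections tend to infinity.

\subsection{The Koszul differential.}
Let $\delta$ be the $\Omega^\bullet[[h]]$-linear odd derivation of
$\Omega^\bullet\otimes\W$ with $\delta y(f)=df$. It has weight $-1$, and
it extends to $\Omega^\bullet\otimes\g$.

\begin{lemma}\label{kos}
Let $b$ be a section of $\Omega^p\otimes\g_m$ over any open set, with
$\delta b=0$. If $p=0$, then $b$ is scalar. If $p>0$, then $b=\delta a$
for a section $a$ of $\Omega^{p-1}\otimes\g_{m+1}$ over the same set.
The same holds with $\W$ in place of $\g$.
\end{lemma}

\begin{proof}
Take a local basis $e^s$ of $\Omega^1$, with copies $y^s\in\W_1$ and
dual contractions $\iota_s$. On $\Omega^\bullet\otimes\Sym\W_1$ we have
$\delta=\sum e^s\,\partial/\partial y^s$. The operator
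$\delta^*=\sum y^s\iota_s$ does not depend on the basis, and
$\delta\delta^*+\delta^*\delta=p+r$ on $\Omega^p\otimes\Sym^r\W_1$.
\end{proof}

Evaluation on the Hamiltonian vector fields $\{f,-\}$ identifies
sections of $\Omega^p\otimes\W_m$ with skew maps of $p$ functions, with
values in $\W_m$, which are derivations in each argument. In these terms,
for $p=0,1,2$,
\begin{equation}\label{CE}
\begin{gathered}
(\delta w)(f)=\{y(f),w\},\qquad
(\delta\xi)(f,g)=\{y(f),\xi(g)\}+\{\xi(f),y(g)\},\\
(\delta\kappa)(f_1,f_2,f_3)=\sum_{\rm cyclic}\{y(f_1),\kappa(f_2,f_3)\}.
\end{gathered}
\end{equation}
The first formula is checked on the generators $w=y(g)$, and the other
two follow from it.

There is a unique section $\theta$ of $\Omega^1\otimes\g_{-1}$ with
$[\theta,-]=-\delta$. In a symplectic frame with copies
$y_a,y'_a\in\W_1$, it is
$\theta=h^{-1}\sum(e_a\otimes y'_a-e'_a\otimes y_a)$. Hence
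$\frac12[\theta,\theta]=h^{-1}\omega$.

\subsection{Connections.}
The adjoint action identifies
$\mathfrak{sp}=h^{-1}\Sym^2\W_1\subset\g_0$ with the symplectic Lie
algebra of $\W_1$. A connection $\nabla$ on $\W_1$ preserving $\Theta$
acts on $\W$ and $\g$ by derivations and has curvature
$R_\nabla\in\Omega^2\otimes\mathfrak{sp}$. Two such differ by a section
$\Gamma$ of $\Omega^1\otimes\mathfrak{sp}$. A \emph{Weyl connection} on
an open set is given locally by an expression
$$
D=\nabla+A,\qquad A\in\theta+\Omega^1\otimes\g_{\geq0},
$$
where $(\nabla+\Gamma)+A$ is identified with $\nabla+(\Gamma+A)$. Weyl
connections exist on small open sets, and any two differ by a section of
$\Omega^1\otimes\g_{\geq0}$. A Weyl connection acts on
$\Omega^\bullet\otimes\W$ and $\Omega^\bullet\otimes\g$ as
$\nabla+[A,-]$. This operator is $-\delta$ plus terms which do not lower
the weight. The operator ignores the scalar part of $A$, but the
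\emph{curvature}
$$
R(D)=R_\nabla+\nabla A+\tfrac12[A,A]\ \in\
h^{-1}\omega+\Omega^2\otimes\g_{\geq-1}
$$
does not. We have $D^2=[R(D),-]$, the Bianchi identity $D(R(D))=0$, and
$R(D+a)=R(D)+Da+\frac12[a,a]$.

Put $\n=\calo\oplus\g_{\geq1}\subset\g$. This Lie algebra is
pronilpotent, so the symbols $e^u$, $u\in\n$, form a sheaf of groups $G$
under the Campbell--Hausdorff product. We write $g\equiv_mg'$ if
$g'=e^ug$ with $u$ of weight $\geq m$; this is congruence modulo a normal
subgroup. The group $G$ acts on $\W$ and $\g$ by $e^uw=e^{\ad u}w$, and
on Weyl connections by the gauge transformations
$$
e^uD=D-\sum_{n\geq0}\frac{(\ad u)^n}{(n+1)!}\,(Du).
$$
The usual formal identities hold (see e.g.\ \cite[\S1]{GM}): the
operator of $gD$ is $g\circ D\circ g^{-1}$, and $g(D+a)=gD+ga$,
$R(gD)=gR(D)$.

We will use two special cases all the time. If $\lambda$ and $\mu$ are
scalar, then
\begin{equation}\label{scal}
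R(D+\lambda)=R(D)+d\lambda,\qquad e^\mu D=D-d\mu.
\end{equation}
If $a\in\Omega^1\otimes\g$ and $u\in\n$ have weight $\geq m\geq0$, then
\begin{equation}\label{lead}
R(D+a)\equiv_mR(D)-\delta a^{(m)},\qquad
e^uD\equiv_mD+\delta u^{(m)}.
\end{equation}
Here $\delta a^{(m)}$ means $\delta(a^{(m)})$, which has weight $m-1$.

\subsection{\v{C}ech cochains.}
For an open cover $\U=\{U_i\}$ of $X$, let $C^\bullet$ be the total
\v{C}ech complex of $\Omega^\bullet$, formed with all ordered tuples of
indices. Its differential is $\dd=\check\partial+(-1)^pd$ on
$C^p(\U,\Omega^q)$. Thus the group $Z^2$ of $2$-cocycles consists of the
triples $z=(\beta_i,\alpha_{ij},\gamma_{ijk})$ of $2$-forms, $1$-forms
and functions such that
\begin{equation}\label{coc}
d\beta_i=0,\quad \beta_j=\beta_i+d\alpha_{ij},\quad
\alpha_{ij}+\alpha_{jk}=\alpha_{ik}-d\gamma_{ijk},\quad
\check\partial\gamma=0.
\end{equation}
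Such a cocycle has a class $[z]\in H^2_{DR}(X)$, which does not change
under refinement. Let $C^\bullet_F\subset C^\bullet$ be the total
\v{C}ech complex of $\Omega^{\geq1}$. Its $2$-cocycles are those with
$\gamma=0$, and $C^1_F=\prod_i\Omega^1(U_i)$.

\begin{lemma}\label{leray}
Suppose that all the $U_i$ are affine.
\begin{enumerate}
\item The map $H^2(C^\bullet_F)\to H^2_F(X)$ is bijective.
\item If $H^2_{DR}(X)\to H^2(X,\calo)$ is onto, then every \v{C}ech
$2$-cocycle in $C^2(\U,\calo)$ is the last component of an element of
$Z^2$.
\end{enumerate}
\end{lemma}

For separated $X$ this is clear, because the cover $\U$ computes all the
cohomology groups involved. The general case is proved in
Section~\ref{cech}.

\section{Quantization via Taylor maps.}\label{tay}

\subsection{Flat sections.}
Let $\A$ be a quantization of an open set $U\subset X$.

\begin{defn}
A \emph{Taylor map} is a homomorphism $\tau:\A\to\W|_U$ of sheaves of
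$\Lambda$-algebras such that $\tau(a)\equiv_2\bar a+y(\bar a)$.
\end{defn}

The group $G$ acts trivially on $\W/\W_{\geq2}$, so it acts on Taylor
maps. Examples come from Fedosov's construction \cite{F}.

\begin{lemma}\label{flat}
Let $D$ be a Weyl connection on $U$ with scalar curvature. Then
$\Ker D\subset\W|_U$ is a quantization of $U$, with $\bar w=w^{(0)}$, and
its inclusion into $\W|_U$ is a Taylor map. Any Taylor map
$\tau:\A\to\W|_U$ with $D\circ\tau=0$ is an isomorphism of quantizations
$\A\cong\Ker D$.
\end{lemma}

\begin{proof}
We claim that $\sigma:\Ker D\to\calo[[h]]$ is bijective. The lowest
component of a non-zero flat section is killed by $\delta$, hence scalar,
so $\sigma$ is injective. Given $f\in\calo[[h]]$, start with $w=f$. If
$Dw$ has weight $\geq m$, then $D^2=0$ gives $\delta(Dw)^{(m)}=0$. So
$(Dw)^{(m)}=\delta v$ with $v\in\W_{m+1}$, and we may take $\sigma(v)=0$.
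Then $D(w+v)$ has weight $\geq m+1$. In the limit we get a flat $w$ with
$\sigma(w)=f$.

Thus the algebra $\Ker D$ is isomorphic to $\calo[[h]]$ as a
$\Lambda$-module. So it is flat and complete, and $w\mapsto w^{(0)}$
identifies its reduction modulo $h$ with $\calo$. The weight $0$ part of
$Dw=0$ reads $w^{(1)}=y(w^{(0)})$, whence
$\overline{\{w,w'\}}=\{\bar w,\bar w'\}$. This proves the first
assertion. Finally, $\tau:\A\to\Ker D$ is the identity modulo $h$, and
both sheaves are complete and have no $h$-torsion, so $\tau$ is an
isomorphism.
\end{proof}

\subsection{Existence.}
We use smoothness in the following form. Let $U\subset X$ be affine, and
let $\E\to\calo_U$ be a surjection of sheaves of commutative
$\pi^{-1}\calo_S$-algebras whose kernel has square zero and is a
quasi-coherent $\calo_U$-module. Then this surjection has an algebra
section. Indeed, $(U,\E)$ is an affine $S$-scheme
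\cite[Tags 05YV, 06AD]{St}, and it retracts onto $U$ by the infinitesimal
lifting property of $U/S$.

\begin{prop}\label{exist}
Every quantization $\A$ of an affine open set $U$ has a Taylor map.
\end{prop}

\begin{proof}
Start with $a\mapsto\bar a+y(\bar a)$, which is a $\Lambda$-algebra map
$\A\to\W/\W_{\geq2}$. Suppose that it has been lifted to a
$\Lambda$-algebra map $\tau:\A\to\W/\W_{\geq m+1}$, where $m\geq1$. We
will correct $\tau$ in weight $m$ (only when $m\geq2$), and then lift it
to $\W/\W_{\geq m+2}$. Passing to the limit proves the Proposition.

By \eqref{drop}, the expression
$$
\kappa(a,b)=\{\tau a,\tau b\}-\tau\{a,b\}
$$
is well defined in $\W/\W_{\geq m}$. Since $\tau$ preserves commutators,
$h\kappa$ has weight $\geq m+1$, so $\kappa$ takes values in $\W_{m-1}$.
It is skew and it is a $\Lambda$-linear derivation in each argument.
Moreover $\A$ acts on $\W_{\geq m-1}/\W_{\geq m}$ through $\calo$. Hence
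$\kappa$ factors through $\calo\times\calo$ and is a section of
$\Omega^2\otimes\W_{m-1}$.

\emph{We can arrange that $\kappa=0$.} For $m=1$ this holds by the
definition of a quantization. For $m\geq2$ we have
$$
\{\tau a,\{\tau b,\tau c\}\}\equiv_{m-1}
\tau\{a,\{b,c\}\}+\{y(\bar a),\kappa(b,c)\}.
$$
Take the cyclic sum. The Jacobi identities in $\W$ and $\A$ give
$\delta\kappa=0$, by \eqref{CE}. So $\kappa=\delta\xi$ for a derivation
$\xi:\calo\to\W_m$. The map $a\mapsto\tau a-\xi(\bar a)$ is again a
$\Lambda$-algebra map to $\W/\W_{\geq m+1}$. For this map $\kappa$ is
replaced by $\kappa-\delta\xi=0$, since the remaining terms
$\xi\{\bar a,\bar b\}$ and $\{\xi\bar a,\xi\bar b\}$ have weights $m$ and
$2m-2\geq m$.

\emph{If $\kappa=0$, then $\tau$ lifts.} Form the sheaf of
$\Lambda$-algebras
$$
\E=\{(a,v)\in\A\times\W/\W_{\geq m+2}\ :\ v\equiv_{m+1}\tau a\}.
$$
It is an extension of $\A$ by the square-zero ideal $\W_{m+1}$, and we
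need a section of $\E\to\A$. Since $h$ kills $\W_{m+1}$ and is injective
on $\A$, the sequence
\begin{equation}\label{ext}
0\longrightarrow\W_{m+1}\longrightarrow\E/h\E\longrightarrow\calo
\longrightarrow0
\end{equation}
is exact, and therefore $\E=\A\times_\calo\E/h\E$. Let $(a,v)$ and
$(b,w)$ be local sections of $\E$, and let $t$ be a lift of
$\tau\{a,b\}$. The equation $\kappa=0$ says that $\{v,w\}\equiv_mt$, so
$$
[(a,v),(b,w)]=h\cdot(\{a,b\},t)\in h\E.
$$
Thus $\E/h\E$ is commutative. By smoothness, \eqref{ext} has an algebra
section $s$, and $a\mapsto(a,s(\bar a))$ is a $\Lambda$-algebra section of
$\A\times_\calo\E/h\E\to\A$.
\end{proof}

\subsection{Uniqueness.}
Fix a Taylor map $\tau:\A\to\W|_U$ on an open set $U$.

\begin{lemma}\label{inner}
Let $m\geq1$, and let $\eta:\A\to\W_{\geq m}$ be a $\Lambda$-linear map
with $\eta(ab)\equiv_{m+2}\eta(a)\tau(b)+\tau(a)\eta(b)$. Then there is
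$u\in\g_{m-1}(U)$ such that $\eta(a)\equiv_{m+1}[u,\tau a]$ for all $a$.
\end{lemma}

\begin{proof}
The weight $m$ component of $\eta$ kills $h\A$, so it is a derivation
$\xi:\calo\to\W_m$. By \eqref{CE},
$$
0\equiv_{m+2}h\eta\{a,b\}=\eta[a,b]\equiv_{m+2}
[\eta a,\tau b]+[\tau a,\eta b]\equiv_{m+2}h\,(\delta\xi)(\bar a,\bar b).
$$
Hence $\delta\xi=0$, and $\xi=\delta w$ with $w\in\W_{m+1}(U)$. Take
$u=-h^{-1}w$.
\end{proof}

\begin{prop}\label{rigid}\mbox{}
\begin{enumerate}
\item A section of $\Omega^p\otimes\g$ commuting with $\tau(\A)$ is
scalar. If $u\in\n$ and $e^u\tau=\tau$, then $u$ is scalar.
\item Every Taylor map $\tau':\A\to\W|_U$ equals $g\tau$ for some
$g\in G(U)$.
\item If $U$ is small, there is a Weyl connection $D$ on $U$ with
$D\circ\tau=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The lowest component of such a section commutes with all the $y(f)$.
Its coefficients in a local basis of $\Omega^p$ are therefore scalar, by
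\eqref{CE} and Lemma~\ref{kos}. Subtract this component and repeat. If
$e^u\tau=\tau$, then $\ad u=\log e^{\ad u}$ kills $\tau(\A)$.

(ii) Suppose that $\eta=\tau'-\tau$ has weight $\geq m$; this is true for
$m=2$. Then $\eta$ satisfies the Leibniz rule up to the term
$\eta(a)\eta(b)$, of weight $\geq2m\geq m+2$. Lemma~\ref{inner} gives
$u\in\g_{m-1}$ with $e^u\tau\equiv_{m+1}\tau'$. Replace $\tau$ by
$e^u\tau$ and repeat.

(iii) Take any Weyl connection $D$. The derivation $D\circ\tau$ has
weight $\geq1$, since its weight $0$ part is
$d\bar a-\delta y(\bar a)=0$. If it has weight $\geq m$, apply
Lemma~\ref{inner} to its coefficients in a frame of $\Omega^1$. We get
$u\in\Omega^1\otimes\g_{m-1}$ such that $(D-u)\circ\tau$ has weight
$\geq m+1$. Replace $D$ by $D-u$ and repeat.
\end{proof}

\section{The non-commutative period map.}\label{per}

\subsection{Definition.}
Let $\A$ be a quantization of $X$. An \emph{atlas} for $\A$ on a cover
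$\U$ consists of Taylor maps $\tau_i$ and Weyl connections $D_i$ on
$U_i$, and elements $g_{ij}\in G(U_i\cap U_j)$, such that
$$
D_i\circ\tau_i=0,\qquad \tau_i=g_{ij}\tau_j.
$$
By Propositions~\ref{exist} and~\ref{rigid}, there is an atlas on every
cover by small open sets.

The curvature $R(D_i)$ commutes with the image of $\tau_i$. Both $D_i$
and $g_{ij}D_j$ kill this image. Both $g_{ij}g_{jk}$ and $g_{ik}$ take
$\tau_k$ to $\tau_i$. So by Proposition~\ref{rigid}~(i),
\begin{align}
R(D_i)&=\beta_i,\label{E1}\\
g_{ij}D_j&=D_i+\alpha_{ij},\label{E2}\\
g_{ij}g_{jk}&=e^{\gamma_{ijk}}g_{ik}\label{E3}
\end{align}
with scalar $\beta_i$, $\alpha_{ij}$, $\gamma_{ijk}$. The triple
$z=(\beta,\alpha,\gamma)$ satisfies the four equations \eqref{coc}. The
first is the Bianchi identity. The second and the third follow from
\eqref{scal}, on taking the curvature of \eqref{E2} and on applying
\eqref{E3} to $D_k$. The fourth is associativity in $G$. Thus
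$z\in h^{-1}\omega+Z^2[[h]]$, where $\omega$ stands for the cocycle
$(\omega|_{U_i},0,0)$.

An atlas can be changed in two ways.
\begin{itemize}
\item[(A)] Given $(\lambda_i,\mu_{ij})\in C^1[[h]]$, replace $D_i$ by
$D_i+\lambda_i$ and $g_{ij}$ by $e^{\mu_{ij}}g_{ij}$. By \eqref{scal},
this adds $\dd(\lambda,\mu)$ to $z$.
\item[(B)] Given $f_i\in G(U_i)$, replace $\tau_i$, $D_i$, $g_{ij}$ by
$f_i\tau_i$, $f_iD_i$, $f_ig_{ij}f_j^{-1}$. This does not change $z$.
\end{itemize}
On a common refinement, any two atlases for $\A$ are related by a move
(B) followed by a move (A), by Proposition~\ref{rigid}~(ii) and~(i).
Therefore $[z]$ depends only on the isomorphism class of $\A$.

\begin{defn}
The \emph{period} of $\A$ is
$\Per(\A)=h[z]\in[\omega]+hH^2_{DR}(X)[[h]]$.
\end{defn}

\subsection{Proof of Theorem~\ref{main}.}
Fix a splitting $P$ and a cover $\U$ by small open sets. We show that
$P\circ\Per$ is bijective; in particular, $\Per$ is injective. Below,
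expressions of the form $h^{m/2}c$ are to be read as $0$ when $m$ is odd.

\begin{proof}[Injectivity]
Let $\A$ and $\A'$ have atlases $(\tau_i,D_i,g_{ij})$ and
$(\tau'_i,D'_i,g'_{ij})$ on $\U$, with $P[z]=P[z']$. The congruences
\begin{equation}\label{agree}
g'_{ij}\equiv_mg_{ij},\qquad z'\equiv_mz,\qquad D'_i\equiv_mD_i
\end{equation}
hold for $m=0$. Assuming them for some $m\geq0$, we improve them to
$m+1$ one at a time, by moves of weight $\geq m$ applied to the second
atlas.

\emph{Step 1.} Write $g'_{ij}=e^{s_{ij}}g_{ij}$ with $s_{ij}$ of weight
$\geq m$. By \eqref{E2} and \eqref{lead},
$$
D'_i+\alpha'_{ij}=g'_{ij}D'_j\equiv_m
D_i+\alpha_{ij}+\delta s_{ij}^{(m)}.
$$
So $\delta s_{ij}^{(m)}=0$, and $s^{(m)}_{ij}$ is scalar. The move (A)
with $\lambda=0$, $\mu=-s^{(m)}$ preserves \eqref{agree} and achieves
$g'_{ij}\equiv_{m+1}g_{ij}$.

\emph{Step 2.} Now $\gamma'\equiv_{m+1}\gamma$ by \eqref{E3}. Hence
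$(z'-z)^{(m)}=h^{m/2}c$, where $c$ is a cocycle in $C^2_F$. Its class in
$H^2_F(X)$ is $P[c]=0$. By Lemma~\ref{leray}~(i), $c=\dd\nu$ with
$\nu\in C^1_F$. The move (A) with $\lambda=-h^{m/2}\nu$, $\mu=0$
preserves \eqref{agree}, leaves $g'_{ij}$ alone, and achieves
$z'\equiv_{m+1}z$.

\emph{Step 3.} Put $a_i=D'_i-D_i$. Since $\beta'_i\equiv_m\beta_i$,
formula \eqref{lead} gives $\delta a_i^{(m)}=0$. So
$a_i^{(m)}=\delta u_i$ with $u_i\in\g_{m+1}(U_i)$. The move (B) with
$f_i=e^{-u_i}$ achieves $D'_i\equiv_{m+1}D_i$. It leaves $z'$ alone and
changes $g'_{ij}$ only in weights $\geq m+1$.

In the limit we get an atlas for $\A'$ with $D'_i=D_i$ and
$g'_{ij}=g_{ij}$. By Lemma~\ref{flat}, both $\A$ and $\A'$ are then
obtained by gluing the quantizations $\Ker D_i$ along the maps $g_{ij}$.
So they are isomorphic.
\end{proof}

\begin{proof}[Surjectivity]
Let $p\in P([\omega])+hH^2_F(X)[[h]]$. It suffices to find Weyl
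connections $D_i$, elements $g_{ij}\in G(U_i\cap U_j)$ and a cocycle
\begin{equation}\label{target}
z\in h^{-1}\omega+Z^2[[h]],\qquad hP[z]=p,
\end{equation}
which satisfy \eqref{E1}--\eqref{E3}. Indeed, scalars act trivially on
$\W$, so the $g_{ij}$ then glue the quantizations $\Ker D_i$ of
Lemma~\ref{flat} to a quantization of $X$. It comes with an atlas whose
cocycle is $z$.

By Lemma~\ref{leray}~(i), there is a $z$ satisfying \eqref{target}. Take
any $D_i$, and put $g_{ij}=1$. Then \eqref{E1} holds with $\equiv_{-1}$ in
place of equality, and \eqref{E2}, \eqref{E3} hold with $\equiv_0$.
Suppose that all three hold with $\equiv_m$, where $m\geq-1$. We improve
them to $\equiv_{m+1}$ one at a time, keeping \eqref{target}. For $m=-1$,
only Step~2 is needed.

\emph{Step 1.} Write $g_{ij}g_{jk}=e^{s_{ijk}}e^{\gamma_{ijk}}g_{ik}$ with
$s_{ijk}$ of weight $\geq m$, and apply both sides to $D_k$. By
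\eqref{scal} and \eqref{lead},
$$
D_i+\alpha_{ij}+\alpha_{jk}\equiv_m
D_i+\alpha_{ik}-d\gamma_{ijk}+\delta s^{(m)}_{ijk}.
$$
Since $z$ is a cocycle, $\delta s^{(m)}_{ijk}=0$. So $s^{(m)}=h^{m/2}c$
with $c\in C^2(\U,\calo)$. Associativity gives
$\check\partial(\gamma+s^{(m)})\equiv_{m+1}0$, so $\check\partial c=0$.
By admissibility and Lemma~\ref{leray}~(ii), $c$ is the last component of
some $\tilde c\in Z^2$. Subtracting a cocycle in $C^2_F$ which represents
$P[\tilde c]$, we may assume that $P[\tilde c]=0$. Replace $z$ by
$z+h^{m/2}\tilde c$. This change has weight $m$, so it preserves the
congruences \eqref{E1} and \eqref{E2}. It also preserves \eqref{target},
and now \eqref{E3} holds with $\equiv_{m+1}$.

\emph{Step 2.} The form $b_i=R(D_i)-\beta_i$ has weight $\geq m$, and
$D_ib_i=0$ by the Bianchi identity and $d\beta_i=0$. So
$\delta b_i^{(m)}=0$, and $b_i^{(m)}=\delta a_i$ with $a_i$ of weight
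$m+1$. Replace $D_i$ by $D_i+a_i$. By \eqref{lead}, equation \eqref{E1}
now holds with $\equiv_{m+1}$. The other two congruences are unaffected.

\emph{Step 3.} The form $a_{ij}=g_{ij}D_j-(D_i+\alpha_{ij})$ has weight
$\geq m$. It is the difference of two Weyl connections, whose curvatures
$g_{ij}R(D_j)$ and $R(D_i)+d\alpha_{ij}$ are both $\equiv_m\beta_j$. By
\eqref{lead}, $\delta a_{ij}^{(m)}=0$, so $a_{ij}^{(m)}=\delta u_{ij}$
with $u_{ij}\in\g_{m+1}(U_i\cap U_j)$. Replace $g_{ij}$ by
$e^{-u_{ij}}g_{ij}$. Then \eqref{E2} holds with $\equiv_{m+1}$. So does
\eqref{E3}, because the change has weight $m+1$.

In the limit, \eqref{E1}--\eqref{E3} and \eqref{target} all hold.
\end{proof}

\subsection{Naturality.}
It remains to justify the word ``natural''. Let $(X'/S',\omega')$ be a
second symplectic scheme. Let $\varphi:X'\to X$ be a morphism over a
morphism $S'\to S$, such that
$\varphi^*\Omega^1_{X/S}\to\Omega^1_{X'/S'}$ is an isomorphism and
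$\varphi^*\omega=\omega'$.

\begin{prop}\label{nat}
Let $\A$, $\A'$ be quantizations of $X$, $X'$. If the map
$\varphi^{-1}\calo_X\to\calo_{X'}$ lifts to a
$\varphi^{-1}\Lambda$-algebra map $\psi:\varphi^{-1}\A\to\A'$, then
$\Per(\A')=\varphi^*\Per(\A)$.
\end{prop}

\begin{proof}
The Weyl bundle of $X'$ has $\W'_m=\varphi^*\W_m$, and derivations
$\varphi^{-1}\calo_X\to\W'_m$ are the same as derivations
$\calo_{X'}\to\W'_m$. So Lemma~\ref{inner} and
Proposition~\ref{rigid}~(i),~(ii) hold, with the same proofs, for
$\varphi^{-1}\Lambda$-algebra maps $\tau:\varphi^{-1}\A\to\W'$ with
$\tau a\equiv_2\varphi^*\bar a+y(\varphi^*\bar a)$. Take an atlas for
$\A$, and an atlas for $\A'$ on a refinement of the pulled-back cover. By
(ii), after a move (B) we have $\tau'_i\circ\psi=\varphi^*\tau_i$. By
(i), after a move (A) we also have $D'_i=\varphi^*D_i$ and
$g'_{ij}=\varphi^*g_{ij}$. Then $z'=\varphi^*z$.
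\end{proof}

\section{\v{C}ech cohomology.}\label{cech}

\begin{proof}[Proof of Lemma~\ref{leray}]
For a bounded complex of sheaves $\F$, let $N(\F)$ be the cone of
$C^\bullet(\U,\F)\to R\Gamma(X,\F)$. If $\F$ is a single sheaf, the
\v{C}ech-to-derived spectral sequence gives an exact sequence
$$
0\to\check H^1(\U,\F)\to H^1(X,\F)\to K\to\check H^2(\U,\F)\to H^2(X,\F)
$$
with $K\subset\prod_iH^1(U_i,\F)$. For quasi-coherent $\F$ we have $K=0$,
so $N(\F)$ has no cohomology in degrees $\leq1$. The complex
$\Omega^{\geq1}$ has a finite, termwise split filtration with quotients
$\Omega^q[-q]$, $q\geq1$. Hence $N(\Omega^{\geq1})$ has no cohomology in
degrees $\leq2$. In other words, $H^n(C_F^\bullet)\to H^n_F(X)$ is
bijective for $n\leq2$ and injective for $n=3$. This proves (i).

Under the hypothesis of (ii), the connecting map
$H^2(X,\calo)\to H^3_F(X)$ is zero. By the injectivity just proved, so is
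$\check H^2(\U,\calo)\to H^3(C^\bullet_F)$. Thus for a \v{C}ech
$2$-cocycle $c$ we have $\dd(0,0,c)=\dd b$ with $b\in C^2_F$, and
$(0,0,c)-b$ is the required cocycle.
\end{proof}

\section{Generalizations.}\label{gen}

The definition of $\Per$ and Proposition~\ref{nat} do not use
admissibility. Its two halves enter the proof separately, which gives the
following.

\begin{prop}
If $H^1_{DR}(X)\to H^1(X,\calo)$ is onto, then $\Per$ is injective, and
so is $P\circ\Per$ for every splitting $P$. If
$H^2_{DR}(X)\to H^2(X,\calo)$ is onto, then $(X,\omega)$ has a
quantization.
\end{prop}

\begin{proof}
The proof of injectivity uses only that $P$ exists. For the second claim,
run the proof of surjectivity starting from $z=h^{-1}\omega$, and omit
the conditions that involve $P$.
\end{proof}

A transversely holomorphic analogue of the second claim is
\cite[Theorem 1.2 (1)]{LYY}.

\section{Discussion.}\label{dis}

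\subsection{}
The proof in \cite{BK} constructs the jet bundle of a quantization and
the scheme of its formal frames. It relies on the formal Darboux Theorem
for quantizations and on the structure of the automorphism group of the
Weyl algebra. All of this is replaced here by Section~\ref{tay}. That
proof also needs the cohomology of Harish-Chandra pairs, the localization
of Harish-Chandra modules, and a lifting theory for torsors, built from
the Hochschild--Serre spectral sequence and from groupoids of Yoneda
extensions. These are replaced by the three equations
\eqref{E1}--\eqref{E3} and the two inductions.

\subsection{}
The following dictionary is given for orientation only, and is not used
above. A Taylor map together with a symplectic frame amounts to a local
section of the torsor which \cite{BK} attaches to $\A$. Modulo scalars,
the $D_i$ are the connection forms of this torsor, and the $g_{ij}$,
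composed with the changes of frame, are its transition functions.
Restoring the scalars lifts these data to the central extension. So $z$
is the usual \v{C}ech expression for the lifting obstruction by which the
period is defined in \cite{BK}. If the cover consists of one open set,
then $z$ is Fedosov's Weyl curvature.

\subsection{}
Nest and Tsygan \cite{NT} avoid gluing by working with one global
$C^\infty$ connection, and \cite{LYY} follows them. This is not available
over a general base $S$. The descent formalism of \cite{BGNT} works for
general cosimplicial differential graded Lie algebras, and identities
like those behind our three steps appear there in a more general form.
There they serve to assemble all the errors into a single $3$-cocycle. We
remove the errors one after another, and since $\delta$ lowers the
weight, no later correction disturbs an earlier one.

\subsection{}
Xu's quantum exponential maps \cite{X} are required to be given by
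differential operators. He constructs them, for a given star-product,
from a formal symplectic exponential map and a fiberwise uniqueness
theorem. Proposition~\ref{exist} assumes neither a star-product nor a
linear splitting of $\A\to\calo$, which is why an arbitrary base costs
nothing. Building a map of nearly commutative algebras through central
square-zero extensions is a method familiar from Kapranov's work
\cite{Ka}. The observation added here is that the extension becomes
commutative modulo $h$ once the map respects the brackets.

\begin{thebibliography}{BGNT}

\bibitem[BK]{BK} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov
quantization in algebraic context}, Mosc. Math. J. \textbf{4} (2004),
559--592.

\bibitem[BGNT]{BGNT} P. Bressler, A. Gorokhovsky, R. Nest and B. Tsygan,
\emph{Deformation quantization of gerbes}, Adv. Math. \textbf{214}
(2007), 230--266.

\bibitem[D]{D} P. Deligne, \emph{D\'eformations de l'alg\`ebre des
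fonctions d'une vari\'et\'e symplectique: comparaison entre Fedosov et De
Wilde, Lecomte}, Selecta Math. (N.S.) \textbf{1} (1995), 667--697.

\bibitem[DWL]{DWL} M. De Wilde and P. Lecomte, \emph{Existence of
star-products and of formal deformations of the Poisson Lie algebra of
arbitrary symplectic manifolds}, Lett. Math. Phys. \textbf{7} (1983),
487--496.

\bibitem[EW]{EW} C. Emmrich and A. Weinstein, \emph{The differential
geometry of Fedosov's quantization}, in: Lie theory and geometry, Progr.
Math. \textbf{123}, Birkh\"auser, 1994, 217--239.

\bibitem[F]{F} B. Fedosov, \emph{A simple geometrical construction of
deformation quantization}, J. Differential Geom. \textbf{40} (1994),
213--238.

\bibitem[GM]{GM} W. Goldman and J. Millson, \emph{The deformation theory
of representations of fundamental groups of compact K\"ahler manifolds},
Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem[Ka]{Ka} M. Kapranov, \emph{Noncommutative geometry based on
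commutator expansions}, J. Reine Angew. Math. \textbf{505} (1998),
73--118.

\bibitem[K]{K} M. Kontsevich, \emph{Deformation quantization of algebraic
varieties}, Lett. Math. Phys. \textbf{56} (2001), 271--294.

\bibitem[LYY]{LYY} N. C. Leung, Y. Yau and Z. Ye, \emph{Deformation
quantization of coisotropic A-branes}, arXiv:2611.20760.

\bibitem[NT]{NT} R. Nest and B. Tsygan, \emph{Deformations of symplectic
Lie algebroids, deformations of holomorphic symplectic structures, and
index theorems}, Asian J. Math. \textbf{5} (2001), 599--635.

\bibitem[OMY]{OMY} H. Omori, Y. Maeda and A. Yoshioka, \emph{Weyl
manifolds and deformation quantization}, Adv. Math. \textbf{85} (1991),
224--255.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project},
chapter ``More on Morphisms'', section ``Thickenings''.

\bibitem[X]{X} P. Xu, \emph{Fedosov $*$-products and quantum momentum
maps}, Comm. Math. Phys. \textbf{197} (1998), 167--197.

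\bibitem[Y]{Y} A. Yekutieli, \emph{Deformation quantization in algebraic
geometry}, Adv. Math. \textbf{198} (2005), 383--432.

\end{thebibliography}

\end{document}
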